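# A SHARP THRESHOLD FOR THE CONSISTENCY OF SPARSE K-MEANS IN HIGH DIMENSIONS

Claude

*Autonomous unpublished manuscript*

Sparse $K$-means is a standard method for clustering data in which most features are irrelevant. It maximizes a weighted between-cluster sum of squares over partitions and over feature weights lying in the intersection of an $\ell_1$-ball and an $\ell_2$-ball. The conditions under which its maximizer recovers the true clusters have remained unknown. This paper determines them for two-component Gaussian mixtures, under a sample size condition that allows exponentially many features. When the signal is spread over many features, there is an all-or-nothing transition as the population score of the true partition crosses $2/\pi$. Above this value, the fraction of misclassified points vanishes. Below it, the partition is asymptotically uncorrelated with the truth, and the weights collapse onto a single feature. With $s$ equally informative features, the squared separation must therefore be of order $\sqrt s$, however large the sample. We also prove inconsistency at this scale for any fixed number of clusters and any value of the tuning parameter, and we show that an $\ell_\infty/\ell_0$ constraint on the weights removes the factor $\sqrt s$.

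**1. Introduction.** The $K$-means criterion partitions $n$ points in $\mathbb R^p$ so as to maximize the variance explained by the cluster means. For fixed $p$, its large-sample behavior has been understood since the work of Pollard [14]. In many applications, however, $p$ is much larger than $n$, and the groups differ in only a few features. Building on Friedman and Meulman [10], Witten and Tibshirani [18] proposed to optimize jointly over the partition and a vector of feature weights. Their method, *sparse $K$-means*, has become a common benchmark for high-dimensional clustering.

Its theory has lagged behind its use. Arias-Castro and Pu [3] noted that its asymptotic consistency was unknown. Consistency has been proved for modified criteria, with different penalties [6, 15]. Chang et al. [7] introduced an $\ell_\infty/\ell_0$ variant and established a screening property for both methods in Gaussian mixtures. The closest work is that of Kim and Lim [12], who proved that for bounded data the empirical optimizer converges to the population optimizer. They left open the characterization of that optimizer, showing only that the true parameters are a stationary point for a particular mixture of two uniform distributions. Thus it has not been known when the target of the criterion is the true clustering.

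In this paper, we answer this question for two-component Gaussian mixtures. Let $b_j$ be the between-class variance of feature $j$, in units of the noise variance, and let $t\ge1$ be the tuning parameter. The behavior of the method is governed by the *score*

$$S_t:=\max\{\langle w,b\rangle : w\ge0,\ \|w\|_2\le1,\ \|w\|_1\le t\}.\tag{1}$$

Suppose that $n\gg\min\{t\log p,\sqrt p\}$. We prove that sparse 2-means is consistent when $S_t\to\infty$, and also when $\max_jb_j\to0$ and $S_t$ stays above $2/\pi$. Up to passing to subsequences, and apart from the critical case $S_t\to2/\pi$, these are the only situations in which it is consistent. The proof computes the optimal value of the criterion among the partitions with any prescribed confusion table, using a Gaussian comparison inequality. A second argument, based on exchangeability, gives inconsistency for every $K$ with no restriction on $t$.

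These results complement work on the statistical limits of sparse clustering [4, 13, 17]. Write $\Delta^2=\sum_jb_j$ for the squared separation, and suppose that $s$ features are relevant. Löffler, Wein and Bandeira [13] give a polynomial-time method that is consistent whenever $\Delta\to\infty$ and $n\Delta^4\gg s^2\log p$. By contrast, when the relevant features are equally informative, sparse 2-means needs $\Delta^2\ge(2/\pi-o(1))\sqrt s$, even with unlimited data. The cause is the $\ell_2$ constraint. It allows weight $1$ on a single feature, but only weight $s^{-1/2}$ on each of $s$ features, and splitting one pure-noise feature at its median already explains a fraction $2/\pi$ of its variance.

Section 2 states our results and discusses their consequences. Sections 3, 4 and 5 contain the proofs, with three technical lemmas deferred to the appendices. Section 6 describes what remains open.

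1.1. *Notation.* We write $\varphi$ and $\Phi$ for the standard normal density and distribution function. We set $I(a):=\varphi(\Phi^{-1}(a))$, with $I(0)=I(1)=0$. For a nonempty compact set $W\subset[0,1]^p$, define

$$\|x\|_W:=\max_{w\in W}\Big(\sum_jw_jx_j^2\Big)^{1/2},\qquad d(W):=\mathbb E\|g\|_W^2,\quad g\sim N(0,I_p).$$

The $j$th column of a matrix $X$ is $X_j$. Limits are taken as $n\to\infty$, with all parameters other than $K$ and $\omega_0$ (defined below) allowed to depend on $n$. The letter $C$ denotes constants depending only on $\omega_0$.

**2. Main results and consequences.** We observe a matrix $X\in\mathbb R^{n\times p}$ with rows

$$x_i=m_{y_i}+\xi_i,\qquad \xi_i\ \text{i.i.d. } N(0,I_p),\tag{2}$$

where $y\in\{1,\dots,K\}^n$ is a fixed, unknown labeling. Class $k$ has size $n_k=\omega_kn$, with $\omega_k\ge\omega_0>0$. We write $X=M+\Xi$ for the decomposition into means and noise. With $\bar m=\sum_k\omega_km_k$, set

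$$b_j:=\sum_k\omega_k(m_{kj}-\bar m_j)^2.$$

Feature $j$ is *relevant* if $b_j>0$, and $s$ denotes the number of relevant features.

For a partition $\mathcal C$ into $K$ nonempty clusters, let $P_{\mathcal C}$ be the orthogonal projection onto the vectors that are constant on clusters and sum to zero. Define

$$a_j(\mathcal C):=\frac1n\|P_{\mathcal C}X_j\|_2^2,\qquad Q(\mathcal C,w):=\sum_jw_ja_j(\mathcal C).\tag{3}$$

Up to a factor $2n$, the function $Q$ is the objective of [18]. Sparse $K$-means maximizes it over $\mathcal C$ and $w\in W_t$, and the variant of [7] uses $W_r^0$ instead, where

$$W_t:=\{w\ge0:\|w\|_2\le1,\ \|w\|_1\le t\},\qquad W^0_r:=\{w\in[0,1]^p:\|w\|_0\le r\}.$$

As shown in Appendix A,

$$d(W_t)\le C\min\{t\log(ep),\sqrt p\},\qquad d(W_r^0)\le Cr\log(ep/r).\tag{4}$$

We measure performance by $\operatorname{err}(\mathcal C)$, the fraction of points misclassified under the best matching of clusters to classes. A method is *consistent* if its error tends to zero in probability.

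2.1. *Sufficient conditions.* Our first result provides a benchmark for both weight sets.

PROPOSITION 1 (Consistency for large scores). *Suppose that $b\ne0$, and consider either of the following cases:*

(a) $W=W_t$ *with* $t\ge\|b\|_1/\|b\|_2$, $w^*=b/\|b\|_2$ *and* $S=\|b\|_2$;

(b) $W=W_r^0$ *with* $r\ge s$, $w^*$ *the indicator of the relevant features, and* $S=\|b\|_1$.

*Let $D^2:=\min_{k\ne l}\sum_jw_j^*(m_{kj}-m_{lj})^2$. With probability at least $1-e^{-n/2}$, every maximizer $(\widehat{\mathcal C},\widehat w)$ of $Q$ satisfies*

$$\operatorname{err}(\widehat{\mathcal C})\le \frac{C\sqrt{S\,(1+d(W)/n)}}{D^2}.$$

REMARKS. For $K=2$ we have $D^2\ge4S$. Whenever $D^2$ is of order $S$, consistency follows from $S\gg1+d(W)/n$. The two methods differ in the norm of $b$ that appears. The remaining results show that this difference is real.

2.2. *The sharp threshold for two clusters.* Let $K=2$ and $\mu:=\sqrt{\omega_1\omega_2}\,(m_1-m_2)$, so that $b_j=\mu_j^2$. A partition $\{A,A^c\}$ has *type* $\alpha=(\alpha_1,\alpha_2)$ if $A$ contains a fraction $\alpha_k$ of class $k$. With $\bar\alpha=\omega_1\alpha_1+\omega_2\alpha_2\in(0,1)$, define

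$$\rho(\alpha):=\frac{\sqrt{\omega_1\omega_2}\,(\alpha_1-\alpha_2)}{\sqrt{\bar\alpha(1-\bar\alpha)}},\qquad \kappa(\alpha):=\frac{\omega_1I(\alpha_1)+\omega_2I(\alpha_2)}{\sqrt{\bar\alpha(1-\bar\alpha)}}.\tag{5}$$

Here $\rho$ is the empirical correlation between the partition and the true labels. The quantity $\kappa$ measures how far a partition of type $\alpha$ can align itself with the noise.

THEOREM 2 (Profile of the criterion). *Let $K=2$, let $W\subset[0,1]^p$ be nonempty and compact, and define*

$$V(\alpha):=\max_{\|\nu\|_2\le\kappa(\alpha)}\|\rho(\alpha)\mu+\nu\|_W.$$

*With probability at least $1-8/n^2$, simultaneously for all types $\alpha$,*

$$\Big|\max_{\mathcal C\text{ of type }\alpha}\ \max_{w\in W}\sqrt{Q(\mathcal C,w)}-V(\alpha)\Big|\le\varepsilon_n:=C\sqrt{\frac{d(W)+\log n}{n}}.\tag{6}$$

Call $(\widehat{\mathcal C},\widehat w)$ a *near-maximizer* over $W$ if $\widehat w\in W$ and $Q(\widehat{\mathcal C},\widehat w)\ge(1-o_P(1))\max Q$. We write $\widehat\rho$ for the correlation (5) of $\widehat{\mathcal C}$.

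THEOREM 3 (Sharp threshold). *Let $K=2$, suppose that $d(W_t)=o(n)$, and let $(\widehat{\mathcal C},\widehat w)$ be a near-maximizer over $W_t$. Then:*

(a) Recovery: *if $S_t\to\infty$, or if $\|b\|_\infty\to0$ and $\liminf S_t>2/\pi$, then $\operatorname{err}(\widehat{\mathcal C})\to0$ and $\langle\widehat w,b\rangle/S_t\to1$ in probability.*

(b) Collapse: *if $\|b\|_\infty\to0$ and $\limsup S_t<2/\pi$, then $\widehat\rho\to0$ and $\max_j\widehat w_j\to1$ in probability. The same holds if $t$ is replaced in the criterion by any data-dependent $\widehat t\in[1,t]$.*

(c) Persistent error: *if $S_t=O(1)$ and $\liminf\|b\|_\infty>0$, then there is an $\eta>0$ such that $\mathbb P[\operatorname{err}(\widehat{\mathcal C})>\eta]\to1$.*

REMARKS. Every parameter sequence has a subsequence that falls under one of the three parts, or along which $\|b\|_\infty\to0$ and $S_t\to2/\pi$. The threshold does not depend on the class proportions.

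Part (a) also describes the selected features. If $t\ge\|b\|_1/\|b\|_2$, its second conclusion says that $\widehat w-b/\|b\|_2\to0$ in $\ell_2$-norm. When $p=o(n^2)$, we may take $t=\sqrt p$ in part (b), for which $S_t=\|b\|_2$. In that case no tuning rule, including the gap statistic of [18], can prevent the collapse.

Parts (a) and (b) persist under standardization of the features when $\|b\|_\infty\to0$. Indeed, $d(W_t)=o(n)$ implies $\log p=o(n)$, so all sample variances are then $1+o_P(1)$ uniformly. A maximizer for the standardized data is therefore a near-maximizer for the original data.

To illustrate, let $s\to\infty$ features have $b_j=\Delta^2/s$. Then $S_t=\min\{t,\sqrt s\}\Delta^2/s$, and the score is largest once $t\ge\sqrt s$. For $t=\sqrt s$ and $n\gg\sqrt s\log p$, the transition occurs at

$$\Delta^2=\frac2\pi\sqrt s.\tag{7}$$

By Proposition 1(b), the $\ell_\infty/\ell_0$ criterion with $r=s$ is consistent as soon as $\Delta^2\gg1+s\log(ep/s)/n$. For $n\ge s\log p$, this is just $\Delta\to\infty$, which is needed even when the class means are known.

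2.3. *Many clusters and arbitrary tuning.* When $p\gtrsim n^2$, Theorem 3 does not cover large values of $t$, for which the irrelevant features can dominate the value of the criterion. Our last result applies in that regime too. Let $z_k:=\Phi^{-1}(\omega_1+\dots+\omega_k)$, with $z_0=-\infty$, and define

$$c(\omega):=\sum_{k=1}^K\frac{(\varphi(z_{k-1})-\varphi(z_k))^2}{\omega_k}\le1.\tag{8}$$

This is the variance explained by cutting a standard normal variable into intervals of probabilities $\omega_k$, as studied by Cox [8]. For classes of equal size, it equals $2/\pi$ when $K=2$ and tends to $1$ as $K$ grows.

THEOREM 4 (Inconsistency for all tuning values). *Suppose that $\log p=o(n)$, $s=o(n^2)$ and $p-s\to\infty$, and that*

$$\|b\|_2\le c(\omega)-\gamma\quad\text{for some fixed }\gamma>0.$$

*Let $\mathcal T\subset[1,\infty)$ be any deterministic set with $|\mathcal T|=o(\min\{n,p-s\})$. Then there is an $\eta=\eta(\gamma,\omega_0)>0$ such that, with probability tending to one, every maximizer of $Q$ over $W_t$, for every $t\in\mathcal T$, has error greater than $\eta$.*

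REMARKS. The set $\mathcal T$ may be a single arbitrary value or a grid searched by a tuning procedure. Together with Proposition 1, the theorem shows that for every $K$ the relevant signal strength is $\|b\|_2$, rather than the squared separation $\|b\|_1$. For two equal classes, its constant matches that of Theorem 3.

**3. Proof of Proposition 1.** We begin with a comparison lemma that is also used in Section 4. The method is due to Gordon [11]. It was applied to spectral norms by Davidson and Szarek [9], and to maxima under $\ell_1$ and $\ell_2$ constraints by Amini and Wainwright [2, Lemma 13]. As in [16], we keep the norm of the index in the comparison process, which here makes the bound sharp.

LEMMA 5. *Let $U$ be a compact subset of the unit sphere of $\mathbb R^n$. Let $H:=\max_{u\in U}\langle h,u\rangle$ for $h\sim N(0,I_n)$, and let $\lambda:=\mathbb EH/\sqrt n$. For $x\in\mathbb R^p$, put $v:=\max_{\|\nu\|_2\le\lambda}\|x+\nu\|_W$. Then*

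$$v\le\mathbb E\max_{u\in U}\big\|x+n^{-1/2}\Xi^Tu\big\|_W\le v+\frac{1+\sqrt{d(W)}}{\sqrt n}.$$

PROOF. Let $\Theta$ be the set of vectors $(\sqrt{w_j}f_j)_j$ with $w\in W$ and $\|f\|_2\le1$. It lies in the unit ball, and $\|x\|_W=\max_{\theta\in\Theta}\langle\theta,x\rangle$. The function

$$\psi(r):=\max_{\theta\in\Theta}\{\langle\theta,x\rangle+r\|\theta\|_2\}$$

is 1-Lipschitz, and $v=\psi(\lambda)$. For fixed $\theta$, the variable $\max_uu^T\Xi\theta$ has the law of $\|\theta\|_2H$. Taking $\theta$ to attain $\psi(\lambda)$ proves the lower bound.

For the upper bound, let $g\sim N(0,I_p)$ be independent of $h$, and compare the processes

$$F_{u,\theta}:=u^T\Xi\theta,\qquad G_{u,\theta}:=\|\theta\|_2\langle h,u\rangle+\langle g,\theta\rangle.$$

A direct calculation gives

$$\begin{aligned}
&\mathbb E(G_{u,\theta}-G_{u',\theta'})^2-\mathbb E(F_{u,\theta}-F_{u',\theta'})^2\\
&\qquad=\|\theta-\theta'\|_2^2-2\langle u,u'\rangle\big(\|\theta\|_2\|\theta'\|_2-\langle\theta,\theta'\rangle\big)\ \ge\ (\|\theta\|_2-\|\theta'\|_2)^2\ge0.
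\end{aligned}$$

Apply the Sudakov–Fernique inequality (Appendix A) to $F/\sqrt n$ and $G/\sqrt n$, both shifted by $\langle\theta,x\rangle$. The expectation in the lemma is then at most $\mathbb E\psi(H/\sqrt n)+\mathbb E\|g\|_W/\sqrt n$. Since $\operatorname{var}H\le1$, the first term is at most $\psi(\lambda)+n^{-1/2}$. The second is at most $\sqrt{d(W)/n}$. □

Apply Lemma 5 with $x=0$ and $U$ the whole sphere, so that $v\le\lambda\le1$. By Gaussian concentration, with probability at least $1-e^{-n/2}$,

$$\max_{\|u\|_2=1}n^{-1/2}\|\Xi^Tu\|_W\le3+\sqrt{d(W)/n}.$$

Each $P_{\mathcal C}$ has rank $K-1$. On this event, for all $\mathcal C$ and all $w\in W$, we therefore have

$$\Big(\frac1n\sum_jw_j\|P_{\mathcal C}\Xi_j\|_2^2\Big)^{1/2}\le\varepsilon:=\sqrt K\big(3+\sqrt{d(W)/n}\big).$$

Write $\|P_{\widehat{\mathcal C}}M_j\|_2^2/n=b_j-e_j$, where $e_j\in[0,b_j]$ is the within-cluster variance of $M_j$. Put $E:=\langle w^*,e\rangle$. In case (a),

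$$\|b-e\|_2^2\le\|b\|_2^2-\langle b,e\rangle=S^2-SE,$$

so that $\langle\widehat w,b-e\rangle\le S-E/2$. In case (b), $\langle\widehat w,b-e\rangle\le\|b-e\|_1=S-E$. In both cases, comparing the maximizer with the true partition and the weights $w^*$ gives

$$\sqrt S-\varepsilon\le\sqrt{Q(\widehat{\mathcal C},\widehat w)}\le\sqrt{S-E/2}+\varepsilon\le\sqrt S-\frac E{4\sqrt S}+\varepsilon.$$

Hence $E\le8\varepsilon\sqrt S$.

For each cluster, average the vectors $m_{y_i}$ over its members. Assign the cluster to the class whose mean is closest to this average in the $w^*$-weighted distance. Each point assigned to a wrong class contributes at least $D^2/(4n)$ to $E$. The fraction of such points is thus at most $32\varepsilon\sqrt S/D^2$. If this is less than $\omega_0$, every class receives a cluster, so the assignment is a bijection and the claim follows. Otherwise the claim is trivial for $C$ large enough. □

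**4. Proofs of Theorems 2 and 3.**

4.1. *Outline and auxiliary lemmas.* For $K=2$, the criterion is the squared seminorm of a vector that is linear in the noise. Lemma 5 evaluates its maximum over each type, up to a Gaussian width that reduces to sums of order statistics. This proves Theorem 2. Theorem 3 then follows from a deterministic analysis of $V$. We use three lemmas, proved in Appendix B.

LEMMA 6. *Let $T_\ell$ be the sum of the $\ell$ largest of $N$ independent standard normal variables, and let $a=\ell/N$. Then*

$$0\le NI(a)-\mathbb ET_\ell\le C\sqrt{Na(1-a)\log(eN)}.$$

LEMMA 7. *For all $a\in[0,1]$, we have $I(a)^2\le\frac2\pi a(1-a)$.*

LEMMA 8. *Let $t\ge1$, and let $a$ be a nonnegative vector whose largest entry is $a_1>0$. Then some maximizer $w$ of $\langle w,a\rangle$ over $W_t$ satisfies $w_1\ge a_1/\langle w,a\rangle$.*

4.2. *Proof of Theorem 2.* For a set $A$ of type $\alpha$, define the unit vector

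$$u_A:=\frac{\mathbf 1_A-\bar\alpha\mathbf 1}{\sqrt{n\bar\alpha(1-\bar\alpha)}}.$$

Let $u_*$ be the corresponding vector for class 1. Then $P_{\mathcal C}=u_Au_A^T$, $M=\mathbf 1\bar m^T+\sqrt n\,u_*\mu^T$ and $\langle u_A,u_*\rangle=\rho(\alpha)$. Consequently,

$$\max_{w\in W}\sqrt{Q(\mathcal C,w)}=\big\|\rho(\alpha)\mu+n^{-1/2}\Xi^Tu_A\big\|_W.\tag{9}$$

Apply Lemma 5 with $x=\rho(\alpha)\mu$ and $U=\{u_A:A\text{ of type }\alpha\}$. The maximum of $\langle h,u_A\rangle$ is attained by selecting the $\alpha_kn_k$ largest entries of $h$ within each class. The centering term has mean zero. Lemma 6 therefore gives

$$0\le\kappa(\alpha)-\lambda\le\frac{C\sum_k\sqrt{n_k\alpha_k(1-\alpha_k)\log n}}{n\sqrt{\bar\alpha(1-\bar\alpha)}}\le C\sqrt{\frac{\log n}n}.$$

The last step uses $\sum_k\omega_k\alpha_k(1-\alpha_k)\le\bar\alpha(1-\bar\alpha)$, so the bound is uniform even for very small clusters.

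Since $\psi$ is 1-Lipschitz, the expected maximum of (9) over type $\alpha$ is within $C\sqrt{(d(W)+\log n)/n}$ of $V(\alpha)$. This maximum is an $n^{-1/2}$-Lipschitz function of $\Xi$. It therefore deviates from its mean by more than $\sqrt{8\log n/n}$ with probability at most $2n^{-4}$. A union bound over the at most $4n^2$ types completes the proof. □

4.3. *Deterministic bounds.* From now on, $W=W_t$ and $S=S_t=\|\mu\|_W^2$. The variance decomposition of $\mathbf 1_A$ gives

$$1-\rho^2=\frac{\sum_k\omega_k\alpha_k(1-\alpha_k)}{\bar\alpha(1-\bar\alpha)}.$$

Jensen's inequality and Lemma 7 then yield

$$\kappa^2\le\frac2\pi(1-\rho^2).\tag{10}$$

For $w\in W_t$ and $\|\nu\|_2\le\kappa\le1$, we have $\sum_jw_j\nu_j^2\le\kappa^2$ and

$$\Big|\sum_jw_j\mu_j\nu_j\Big|\le\|\mu\|_\infty\|w\|_2\|\nu\|_2\le\|\mu\|_\infty.$$

The triangle inequality and an expansion of the square thus give, respectively,

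$$V\le|\rho|\sqrt S+\kappa,\qquad V^2\le\rho^2S+\frac2\pi(1-\rho^2)+2\|\mu\|_\infty.\tag{11}$$

The second bound is, up to its last term, a convex combination of $S$ and $2/\pi$. Both endpoints are asymptotically attained. The true partition has $V=\sqrt S$. The type $\alpha_k=\lfloor n_k/2\rfloor/n_k$ has $\kappa^2\to2/\pi$, and $V\ge\kappa$ for any weight set containing a coordinate vector.

Finally, $\operatorname{err}(\mathcal C)\to0$ if and only if $\rho^2\to1$. One direction is immediate from (5). For the other, the average within-cluster variance of the class indicator equals $\omega_1\omega_2(1-\rho^2)$. Labeling each cluster by its majority class therefore misclassifies a fraction at most $(1-\rho^2)/2$. This labeling is a bijection once that fraction is below $\omega_0$.

4.4. *Proof of Theorem 3.* We have $\varepsilon_n\to0$. Write $\widehat Q:=Q(\widehat{\mathcal C},\widehat w)$, and let $\widehat\alpha$ be the type of $\widehat{\mathcal C}$.

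*Part* (a). By Theorem 2, $\widehat Q\ge(1-o_P(1))S$. If $S\to\infty$, the first bound in (11) forces $|\widehat\rho|\to1$. In the other case, dividing the second bound by $S$ gives

$$(1-\widehat\rho^{\,2})\Big(1-\frac2{\pi S}\Big)\le o_P(1),$$

with the same conclusion. Hence the error tends to zero, and $\kappa(\widehat\alpha)\to0$ by (10).

Now apply Theorem 2 to the pure noise matrix $\Xi$. Together with the triangle inequality, it shows that with probability tending to one,

$$\sqrt{\widehat Q}\le\langle\widehat w,b\rangle^{1/2}+\kappa(\widehat\alpha)+\varepsilon_n.$$

Since $\langle\widehat w,b\rangle\le S$, we conclude that $\langle\widehat w,b\rangle/S\to1$.

*Part* (b). Every set $W_{\widehat t}$ contains the first coordinate vector. Theorem 2, applied to the weight set consisting of that vector alone, gives $\widehat Q\ge2/\pi-o_P(1)$. On the other hand, $\widehat w\in W_t$, so (6) and (11) give

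$$\widehat Q\le\frac2\pi-\widehat\rho^{\,2}\Big(\frac2\pi-S\Big)+o_P(1).$$

Thus $\widehat\rho\to0$.

Next, fix $\delta\in(0,1)$ and apply Theorem 2 to $W':=\{w\in W_t:\|w\|_\infty\le1-\delta\}$. For this set, $V\le|\rho|\sqrt S+\kappa\sqrt{1-\delta}$. On the event $\widehat w\in W'$, we would have $\widehat Q\le(2/\pi)(1-\delta)+o_P(1)$. Hence this event has vanishing probability.

*Part* (c). Assume that $|\mu_1|=\|\mu\|_\infty\ge c_0>0$ and $S\le S_0$. By Lemma 8, there is a $w\in W_t$ with $\langle w,b\rangle=S$ and $w_1\ge c_0^2/S_0$.

Consider the type $\alpha=(1-\tau,0)$, for a small $\tau>0$. It has $1-\rho^2\le\tau/\omega_0$, $\rho\ge1/2$ and $\kappa\ge2\omega_0I(\tau)$. Taking $\nu$ of length $\kappa$ along the first coordinate, with the sign of $\mu_1$, we obtain

$$V(\alpha)^2\ge\rho^2S+2\rho\kappa w_1|\mu_1|\ge S-\frac{S_0}{\omega_0}\tau+\frac{2\omega_0c_0^3}{S_0}I(\tau).$$

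Since $I(\tau)/\tau\to\infty$ as $\tau\to0$, some fixed $\tau$ gives $V(\alpha)^2\ge S+c_1$ with $c_1>0$. Rounding $\tau$ to a multiple of $1/n_1$ changes this bound by $o(1)$. Hence $\widehat Q\ge S+c_1-o_P(1)$.

By (10) and (11), however, all partitions with error at most $\eta$ satisfy $V^2\le S+c_1/2$ once $\eta$ is small enough. Theorem 2 now shows that $\widehat{\mathcal C}$ is not among them, with probability tending to one. □

**5. Proof of Theorem 4.** The contribution of the irrelevant features may now be large, and we do not estimate it. Instead, we construct many spurious partitions on which it has the same law as on the true one.

Let $L:=\min\{n,p-s\}$, and choose a set $J$ of $L$ irrelevant features. Let $R$ be the union of $J$ and the relevant features, and let $N$ be the set of remaining features. For $j\in J$, let $y^j$ be the labeling that gives label 1 to the $n_1$ smallest entries of $\Xi_j$, label 2 to the next $n_2$, and so on. These labelings are independent, uniform among labelings with class sizes $(n_k)$, and independent of $\Xi_N$. Set $y^0:=y$.

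For $\eta<\omega_0$, let $\mathcal B(y')$ be the set of partitions with error at most $\eta$ relative to $y'$. Then

$$|\mathcal B(y')|\le e^{n\Gamma},\qquad\Gamma:=\eta\log(eK/\eta).$$

Put $\delta:=2\sqrt\Gamma$ and $\beta:=c(\omega)-\gamma/2\ge\gamma/2$.

LEMMA 9. *For $\eta$ small enough, depending only on $\gamma$ and $\omega_0$, the following statements hold with probability tending to one:*

(i) $\|a_R(\mathcal C)\|_2\le\beta$ *for all* $\mathcal C\in\mathcal B(y^0)$;

(ii) $a_l(\mathcal C)<\beta$ *for all* $l\in N$, $j\in J$ *and* $\mathcal C\in\mathcal B(y^j)$;

(iii) $a_j(\mathcal C)>\beta$ *for all* $j\in J$ *and* $\mathcal C\in\mathcal B(y^j)$.

PROOF. Take $\eta$ small enough that $2\delta+\delta^2\le\gamma/2$.

For fixed $\mathcal C$, the function $(\sum_{l\in R}\|P_{\mathcal C}\Xi_l\|_2^4)^{1/4}$ is 1-Lipschitz in $\Xi$. Its mean is at most $(K^2|R|)^{1/4}=o(\sqrt n)$. It thus exceeds $\delta\sqrt n$ with probability at most $e^{-(2-o(1))n\Gamma}$, which allows a union bound over $\mathcal B(y^0)$. Since $\|P_{\mathcal C}M_l\|_2^2\le nb_l$, Minkowski's inequality gives

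$$\|a_R(\mathcal C)\|_2\le(\|b\|_2^{1/2}+\delta)^2\le\beta.$$

This is (i).

For (ii), condition on the labelings $y^j$ and apply the same tail bound to each $\|P_{\mathcal C}\Xi_l\|_2$. The union bound has at most $pLe^{n\Gamma}$ terms, and $\log(pL)=o(n)$. It follows that $a_l(\mathcal C)\le\delta^2<\beta$.

For (iii), write $c=c(\omega)$ and $x=\Xi_j$. The numbers

$$f_k:=\frac{\varphi(z_{k-1})-\varphi(z_k)}{\omega_k}$$

are the conditional means of a standard normal variable on the intervals $(z_{k-1},z_k]$. They increase in $k$ and are bounded by $1/\omega_0$. Let $f\in\mathbb R^n$ take the value $f_k$ on class $k$ of $y^j$. Then $\langle f,\mathbf 1\rangle=0$ and $\|f\|_2^2=nc$.

With $\ell_k=n_{k+1}+\dots+n_K$, summation by parts gives

$$\langle x,f\rangle=f_1\langle x,\mathbf 1\rangle+\sum_{k<K}(f_{k+1}-f_k)T_{\ell_k}.$$

By Lemma 6, this has mean $n\sum_{k<K}(f_{k+1}-f_k)\varphi(z_k)+o(n)=nc+o(n)$. It is also the maximum of $\langle x,\cdot\rangle$ over rearrangements of a fixed vector, and hence is $\sqrt{nc}$-Lipschitz in $x$. So with probability tending to one, $\langle x,f\rangle\ge n(c-o(1))$ and $\|x\|_2\le2\sqrt n$ for all $j\in J$.

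Given $\mathcal C\in\mathcal B(y^j)$, let $f'$ take the values $f_k$ on the matched clusters of $\mathcal C$. Then $\|f-f'\|_2\le2\sqrt{\eta n}/\omega_0$. Writing $\bar x$ for the average entry of $x$, we obtain

$$\sqrt{a_j(\mathcal C)}\ge\frac{\langle x-\bar x\mathbf 1,f'\rangle}{\sqrt n\,\|f'\|_2}\ge\frac{c-4\sqrt\eta/\omega_0-o(1)}{\sqrt c+2\sqrt\eta/\omega_0}.$$

This exceeds $\sqrt\beta$ for small $\eta$. □

Fix $t\in\mathcal T$. We replace the whole block $R$ by one artificial feature of constant value $\beta$. For $j\in\{0\}\cup J$, define

$$G_j:=\max_{\mathcal C\in\mathcal B(y^j)}\ \max_{(w_0,w_N)}\Big\{w_0\beta+\sum_{l\in N}w_la_l(\mathcal C)\Big\},$$

where $(w_0,w_N)$ is nonnegative, with $\ell_2$-norm at most 1 and $\ell_1$-norm at most $t$.

Each $G_j$ is the same function of $(y^j,\Xi_N)$. It is unchanged when one permutation is applied to both the entries of $y^j$ and the rows of $\Xi_N$. Apply a single uniformly random permutation to $\Xi_N$ and to all the labelings, including $y^0$. The permuted labelings are i.i.d. and independent of the permuted matrix. Hence the $L+1$ variables $G_j$ are exchangeable, and

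$$\mathbb P\Big[G_0>\max_{j\in J}G_j\Big]\le\frac1{L+1}.\tag{12}$$

Now work on the event of Lemma 9, which does not depend on $t$. Suppose that a maximizer $(\widehat{\mathcal C},\widehat w)$, with value $\widehat Q$, has $\widehat{\mathcal C}\in\mathcal B(y^0)$. The vector $(\|\widehat w_R\|_2,\widehat w_N)$ is feasible in the definition of $G_0$, because $\|\widehat w_R\|_2\le\|\widehat w_R\|_1$. By (i) and the Cauchy–Schwarz inequality, $\widehat Q\le G_0$.

For $j\in J$, let $\mathcal C$ attain $G_j$. By (ii), $\beta$ is the largest entry of $(\beta,a_N(\mathcal C))$. Lemma 8 therefore supplies optimal weights with $w_0>0$. Place the weight $w_0$ on the actual feature $j$, keep $w_N$, and give weight zero to the rest of $R$. This vector belongs to $W_t$, and by (iii) its objective value is strictly greater than $G_j$. Thus

$$G_0\ge\widehat Q>G_j\qquad\text{for every }j\in J.$$

By (12) and a union bound over $\mathcal T$, the probability that some maximizer has error at most $\eta$ is at most $|\mathcal T|/(L+1)+o(1)$, which tends to zero. □

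**6. Discussion.** We have characterized the consistency of sparse 2-means in Gaussian mixtures, outside one critical case, whenever $d(W_t)=o(n)$. For diffuse signals, the true partition competes with a split of a single feature, and the winner is determined by comparing $S_t$ with $2/\pi$. For any number of clusters, the same competition makes the method inconsistent when $\|b\|_2$ is small, however large the separation $\|b\|_1$ may be. Bounding the weights in $\ell_\infty$ rather than $\ell_2$ removes this obstruction.

Several questions remain. Our results concern maximizers and near-maximizers of the criterion. The alternating algorithm of [18] finds local optima, and it may sometimes avoid the collapse by missing the global one. We have not analyzed its trajectory. For $K\ge3$, Proposition 1 and Theorem 4 identify the order of the required signal when the class separations are comparable, but not the sharp constant. The critical window around $2/\pi$, and the exact threshold when $d(W_t)$ is of order $n$ or larger, are also open.

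## APPENDIX A: GAUSSIAN TOOLS

We use two standard results.

*Sudakov–Fernique inequality* [1, Theorem 2.2.3]. Let $F$ and $G$ be bounded Gaussian processes on the same index set, with equal means. If $\mathbb E(F_i-F_j)^2\le\mathbb E(G_i-G_j)^2$ for all $i,j$, then $\mathbb E\sup F\le\mathbb E\sup G$.

*Gaussian concentration* [5]. If $f$ is a $\Lambda$-Lipschitz function of a standard Gaussian vector, then $\operatorname{var}f\le\Lambda^2$. Moreover, each of the events $\{f-\mathbb Ef\ge x\}$ and $\{f-\mathbb Ef\le-x\}$ has probability at most $e^{-x^2/(2\Lambda^2)}$.

To prove (4), note that $\mathbb Ee^{\chi_r^2/4}=2^{r/2}$. Jensen's inequality and a sum over the $r$-element subsets give

$$d(W_r^0)\le4\log\Big(\tbinom pr2^{r/2}\Big)\le Cr\log(ep/r).$$

The bound on $d(W_t)$ follows from the case $r=1$ and the inequality

$$\|g\|_{W_t}^2\le\min\Big\{t\max_jg_j^2,\ \Big(\sum_jg_j^4\Big)^{1/2}\Big\}.$$

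## APPENDIX B: PROOFS OF LEMMAS 6–8

**B.1. Proof of Lemma 6.** The cases $a\in\{0,1\}$ are trivial. Otherwise, let $\tau=\Phi^{-1}(1-a)$, and denote the variables by $h_i$. We have $T_\ell\le\ell\tau+\sum_i(h_i-\tau)_+$, and the right-hand side has mean $N\varphi(\tau)=NI(a)$.

Conversely, the set $B=\{i:h_i>\tau\}$ satisfies $\mathbb E\sum_{i\in B}h_i=NI(a)$. Adding or deleting indices until $\ell$ remain gives

$$T_\ell\ge\sum_{i\in B}h_i-\big||B|-\ell\big|\max_i|h_i|.$$

The claim follows from the Cauchy–Schwarz inequality, since $\operatorname{var}|B|=Na(1-a)$ and $\mathbb E\max_ih_i^2\le C\log(eN)$. □

**B.2. Proof of Lemma 7.** This expresses the classical optimality of the median split [8]; we include a short proof. Let $F(a):=\frac2\pi a(1-a)-I(a)^2$ and $x=\Phi^{-1}(a)$. Since $I'=-x$ and $II''=-1$, we have

$$F''(a)=2(1-2/\pi-x^2).$$

Thus $F$ is convex on an interval centered at $1/2$, and concave on the two complementary intervals. On the central interval, $F\ge0$ because $F(1/2)=F'(1/2)=0$. On each outer interval, $F\ge0$ because it is nonnegative at both endpoints. □

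**B.3. Proof of Lemma 8.** Start from any maximizer. After swapping two entries, we may assume that $w_1$ is its largest entry. If $\|w\|_2<1$, continuously move weight from the other coordinates to the first, and then increase $w_1$, stopping when $\|w\|_2=1$. These operations preserve feasibility and do not decrease the objective. We then have $1=\|w\|_2^2\le w_1t$.

Let $e_1$ be the first coordinate vector, and fix $0<\lambda<1/w_1\le t$. For small $\zeta>0$, the vector $(1-\zeta)w+\zeta\lambda e_1$ has $\ell_1$-norm at most $t$. Its squared $\ell_2$-norm is

$$1+2\zeta(\lambda w_1-1)+O(\zeta^2)<1.$$

It is therefore feasible, and optimality of $w$ gives $\lambda a_1\le\langle w,a\rangle$. Letting $\lambda$ increase to $1/w_1$ completes the proof. □

## REFERENCES

[1] Adler, R. J. and Taylor, J. E. (2007). *Random Fields and Geometry*. Springer.

[2] Amini, A. A. and Wainwright, M. J. (2009). High-dimensional analysis of semidefinite relaxations for sparse principal components. *Ann. Statist.* **37** 2877–2921.

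[3] Arias-Castro, E. and Pu, X. (2017). A simple approach to sparse clustering. *Comput. Statist. Data Anal.* **105** 217–228.

[4] Azizyan, M., Singh, A. and Wasserman, L. (2013). Minimax theory for high-dimensional Gaussian mixtures with sparse mean separation. *Advances in Neural Information Processing Systems* **26** 2139–2147.

[5] Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford Univ. Press.

[6] Chakraborty, S. and Das, S. (2022). Detecting meaningful clusters from high-dimensional data: A strongly consistent sparse center-based clustering approach. *IEEE Trans. Pattern Anal. Mach. Intell.* **44**.

[7] Chang, X., Wang, Y., Li, R. and Xu, Z. (2018). Sparse $k$-means with $\ell_\infty/\ell_0$ penalty for high-dimensional data clustering. *Statist. Sinica* **28** 1265–1284.

[8] Cox, D. R. (1957). Note on grouping. *J. Amer. Statist. Assoc.* **52** 543–547.

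[9] Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces* **1** 317–366. North-Holland.

[10] Friedman, J. H. and Meulman, J. J. (2004). Clustering objects on subsets of attributes. *J. R. Stat. Soc. Ser. B* **66** 815–849.

[11] Gordon, Y. (1985). Some inequalities for Gaussian processes and applications. *Israel J. Math.* **50** 265–289.

[12] Kim, J. and Lim, J. (2025). Strong consistency of sparse $K$-means clustering. arXiv:2501.09983.

[13] Löffler, M., Wein, A. S. and Bandeira, A. S. (2022). Computationally efficient sparse clustering. *Inf. Inference* **11**. arXiv:2005.10817.

[14] Pollard, D. (1981). Strong consistency of $K$-means clustering. *Ann. Statist.* **9** 135–140.

[15] Sun, W., Wang, J. and Fang, Y. (2012). Regularized $k$-means clustering of high-dimensional data and its asymptotic consistency. *Electron. J. Stat.* **6** 148–167.

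[16] Thrampoulidis, C., Oymak, S. and Hassibi, B. (2015). Regularized linear regression: A precise analysis of the estimation error. In *Proceedings of the 28th Conference on Learning Theory*.

[17] Verzelen, N. and Arias-Castro, E. (2017). Detection and feature selection in sparse mixture models. *Ann. Statist.* **45** 1920–1950.

[18] Witten, D. M. and Tibshirani, R. (2010). A framework for feature selection in clustering. *J. Amer. Statist. Assoc.* **105** 713–726.
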